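\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf The total Q-curvature, Gromov--Hausdorff compactness and limits of conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a conformal class on a closed manifold of even dimension whose critical GJMS operator annihilates only the constants. We prove that the metrics in this class with bounded diameter and bounded total negative Q-curvature are Gromov--Hausdorff precompact, however strongly the curvature concentrates. Each limit is a tree-like union of at most one singular copy of the manifold, at most countably many singular spheres and finitely many segments, and the volumes converge to its Hausdorff measure. We also give a necessary and sufficient condition on the Q-curvature measures for the distance functions to subconverge uniformly. Examples show that the hypothesis on the kernel cannot be dropped and that the conformal class has to be fixed.
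\end{abstract}

{\bf Keywords:} Total Q-curvature, Logarithmic potential, Gromov--Hausdorff convergence, Bubbling.
\medskip

{\bf MSC2020:} 53C18, 53C23, 31B15.

\section{Introduction}

On a closed surface, an $L^1$ bound for the Gaussian curvature controls the distance function. Reshetnyak \cite{Re} wrote the conformal factor as a logarithmic potential and proved that distances converge when the curvature measures do, provided that the positive curvature concentrating at each point is less than $2\pi$; see \cite{Tr}, and \cite{CL} for the global version. Above this threshold bubbles and necks appear. Shioya \cite{Sh} showed that closed surfaces with bounded diameter and bounded total absolute curvature are nevertheless Gromov--Hausdorff precompact, and he described the topology of their limits.

On a closed connected manifold $(M,g_0)$ of even dimension $n$, the counterpart of the Gaussian curvature is Branson's Q-curvature \cite{Br}. For $g=e^{2u}g_0$ it satisfies
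\begin{equation}\label{eq:Q}
Pu+Q_0=Q_ge^{nu},
\end{equation}
where $P$ is the critical GJMS operator of $g_0$ \cite{GJMS}. This is a self-adjoint \cite{GZ} differential operator with leading part $(-\Delta)^{n/2}$ and $P1=0$. In particular $\int_MQ_g\ud V_g$ is a conformal invariant, so a bound for the integral of the negative part $Q_g^-$ is also a bound for the integral of $|Q_g|$. We set
$$\mu_g:=c_nQ_g\ud V_g,\qquad c_n:=\frac{2}{(n-1)!|\ms^n|},\qquad
\mathcal M_\Lambda:=\Big\{g=e^{2u}g_0:\ u\in C^\infty(M),\ \int_MQ_g^-\ud V_g\le\Lambda\Big\}.$$
With this normalization, the round hemisphere has mass $1$.

We write $|x-y|$ for the $g_0$-distance, $B(x,r)$ for the open $g_0$-ball and $\bar u$ for the $g_0$-average of $u$. After multiplying $g_0$ by a constant, we may assume that its exponential maps are $2$-bi-Lipschitz diffeomorphisms on balls of radius $10$. The distance, balls and volume of $g$ are denoted by $d_g$, $B_g(x,R)$ and $\Vol_g$. Positive constants $c,C$ depend only on $(M,g_0)$ and $\Lambda$ unless a subscript indicates otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

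The study of metrics with integrable Q-curvature goes back to Chang, Qing and Yang \cite{CQY}. On $\mr^n$, Bonk, Heinonen and Saksman \cite{BHS} obtained uniform control of the geometry when $|\mu_g|$ has small mass, and Wang \cite{Wa} when $\mu_g^+$ has mass less than $1$. On closed manifolds, compactness in a conformal class was proved by Gursky \cite{Gu} under $L^p$ curvature bounds with $p>n/2$. At the critical exponent, Aldana, Carron and Tapie \cite{ACT} proved Gromov--Hausdorff precompactness for bounded volume when the $L^{n/2}$ norm of the positive part of the scalar curvature stays below that of the sphere.

The closest result to ours is due to Tang \cite{Ta}, who raised the question of which conditions on the concentration of Q-curvature make the distances converge. For $n=4$ and $\ker P=\mr$, Theorem 1.1 of \cite{Ta} gives uniform convergence for metrics of diameter one whose Q-curvature measures converge, if all atoms of the limit of the positive parts are less than $1$. The hypotheses of these critical results are designed to exclude bubbling. They leave open the analogue of Shioya's theorem: is a bound on the total Q-curvature enough for precompactness, and if so, what are the limits? Our first result answers the first question in every even dimension.

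\begin{theorem}\label{thm:compact}
Let $(M,g_0)$ be a closed connected manifold of even dimension $n\ge2$ with $\ker P=\mr$. Let $g\in\mathcal M_\Lambda$ have diameter $D$.
\begin{enumerate}[(i)]
\item For all $p\in M$ and $R>0$, one has $\Vol_g(B_g(p,R))\le CR^n$.
\item For $0<\epsilon\le D$, one can cover $M$ by at most $C(D/\epsilon)^n$ $g$-balls of radius $\epsilon$.
\end{enumerate}
Consequently, every subset of $\mathcal M_\Lambda$ with bounded diameter is Gromov--Hausdorff precompact. Conversely, if $\ker P\ne\mr$ and $g_0\in\mathcal M_\Lambda$, then (i) fails for every $C$.
\end{theorem}

\begin{remark}
Precompactness itself can fail when $\ker P\neq\mr$, even for metrics with $Q_g\equiv0$. Unlike the case of surfaces, it also fails for $n\ge4$ if the conformal class is allowed to vary. See Section \ref{sec:ex}.
\end{remark}

To describe the limits we need singular metrics. A \emph{normal potential} on $\mr^n$ is a function
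$$v(z)=\int_{\mr^n}\log\frac{\max\{1,|y|\}}{|z-y|}\ud\nu(y)+\mathrm{const},$$
where $\nu$ is a finite signed measure. For such $v$, and for $v\in L^1(M)$ such that $Pv$ is a finite signed measure, we let $d_v(x,y)$ be the infimum of $\int_\gamma e^v\ud s$ over rectifiable curves from $x$ to $y$; see Section \ref{sec:pot}.

\begin{theorem}\label{thm:limit}
Assume $\ker P=\mr$. Let $g_k\in\mathcal M_\Lambda$, and suppose that $(M,g_k)$ converges to a compact metric space $X$ in the Gromov--Hausdorff sense. Then there is an at most countable family of compact sets $Y_j\subset X$, called pieces, with the following properties.
\begin{enumerate}[(i)]
\item At most one piece is homeomorphic to $M$ and isometric to $(M,d_{v_j})$, where $Pv_j$ is a finite signed measure. Each remaining piece is homeomorphic to $\ms^n$ and isometric to the completion of $(\mr^n,d_{v_j})$, where $v_j$ is a normal potential.
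\item Two pieces have at most one common point, and every simple closed curve of $X$ lies in a piece.
\item $X$ is the union of the pieces and at most $C$ geodesic segments. Each piece meets the closure of its complement in at most $C$ points and, with at most $C$ exceptions, in at most two points.
\item With the Hausdorff measure $\mathcal H^n$ normalized to be Lebesgue measure on $\mr^n$,
$$\lim_{k\to\infty}\Vol_{g_k}(M)=\mathcal H^n(X)=\sum_j\int e^{nv_j}.$$
\end{enumerate}
\end{theorem}

By (ii), $X$ is tree-graded in the sense of Dru\c tu and Sapir \cite{DS}. Infinitely many pieces do occur. We do not determine exactly which such spaces arise for a given $\Lambda$.

\begin{corollary}\label{cor:tree}
In Theorem \ref{thm:limit}, the volumes tend to zero if and only if $X$ is a finite metric tree, possibly a point.
\end{corollary}

We now return to the question in \cite{Ta}. For $0<r\le1$, consider the following quantity, which depends only on the Q-curvature measure:
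$$I_g(x,r):=\int_0^r\exp\Big(\int_s^1\mu_g(B(x,t))\frac{\ud t}{t}\Big)\ud s.$$

\begin{theorem}\label{thm:dist}
Assume $\ker P=\mr$.
\begin{enumerate}[(i)]
\item If $g=e^{2u}g_0\in\mathcal M_\Lambda$ and $0<r=|x-y|\le1$, then
$$d_g(x,y)\asymp e^{\bar u}\big(I_g(x,r)+I_g(y,r)\big).$$
\item Let $g_k=e^{2u_k}g_0\in\mathcal M_\Lambda$ have diameter one. Then $\{d_{g_k}\}$ is relatively compact in $C(M\times M)$ if and only if
\begin{equation}\label{eq:crit}
\lim_{r\to0}\ \sup_k\ \sup_{x\in M}I_{g_k}(x,r)=0.
\end{equation}
In this case every subsequence has a further subsequence along which $u_k\to v$ in $L^1(M)$ and $d_{g_k}\to d_v$ uniformly, for some $v$.
\end{enumerate}
\end{theorem}

As a special case we obtain Reshetnyak's theorem in all even dimensions.

\begin{corollary}\label{cor:resh}
Assume $\ker P=\mr$. Let $g_k$ be conformal metrics of diameter one with $\mu_{g_k}\rightharpoonup\nu$ and $\mu_{g_k}^+\rightharpoonup\sigma$. If every atom of $\sigma$ is less than $1$, then $d_{g_k}\to d_v$ uniformly. Here $v$ is the solution of $c_n(Pv+Q_0)=\nu$ for which $d_v$ has diameter one.
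\end{corollary}

\begin{remark}\label{rem:scope}
The proofs use only that $u$ is a logarithmic potential plus a H\"older function. They therefore apply, as in \cite{Ta}, to singular metrics with finite distances and measure-valued Q-curvature. For $n\ge4$, they also give the positive assertions of Theorems \ref{thm:compact}, \ref{thm:limit} and \ref{thm:dist} without any assumption on $\ker P$, provided that the scalar curvature satisfies $\int_M(R_g^-)^{n/2}\ud V_g\le\Lambda$.
\end{remark}

The paper has five further sections. In Section \ref{sec:pot}, we compare lengths and volumes with a truncated logarithmic potential. In Section \ref{sec:cover}, we construct a Whitney covering adapted to the curvature whose balls have bounded total size, and prove Theorem \ref{thm:compact}. Section \ref{sec:limit} contains the proofs of Theorem \ref{thm:limit} and Corollary \ref{cor:tree}. In Section \ref{sec:dist}, we prove Theorem \ref{thm:dist} and Corollary \ref{cor:resh}. The examples are in Section \ref{sec:ex}.

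\section{Estimates for logarithmic potentials}\label{sec:pot}

In this section $N$ is either $(M,g_0)$ or Euclidean $\mr^n$. We fix a point $o\in N$, which is the origin if $N=\mr^n$. We write $[h]$ for the $C^{1/2}$ seminorm of a function $h$.

\begin{definition}
A \emph{$\Lambda$-potential} on $N$ is a function
\begin{equation}\label{eq:pot}
u(x)=\int_N\log\frac{\max\{1,|y-o|\}}{|x-y|}\ud\mu(y)+h(x),
\end{equation}
where $\mu$ is a signed measure with $|\mu|(N)\le\Lambda$ and $[h]\le\Lambda$. If $N=\mr^n$, we require $h$ to be constant.
\end{definition}

The integral converges absolutely outside a set $Z_u$. At $x\in Z_u$ one has $\limsup_{r\to0}r^{-\alpha}|\mu|(B(x,r))=\infty$ for every $\alpha>0$, so $Z_u$ has Hausdorff dimension zero. Hence $L_u(\gamma)=\int_\gamma e^u\ud s$ is defined for every rectifiable curve. We let $d_u$ be the associated distance and put $\Vol_u(A)=\int_Ae^{nu}$.

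The following representation is standard; for $n=4$ see \cite[Lemma 1.7]{CY}.

\begin{lemma}\label{lem:green}
Let $g=e^{2u}g_0\in\mathcal M_\Lambda$. Suppose that $\ker P=\mr$, or that $n\ge4$ and $\int_M(R_g^-)^{n/2}\ud V_g\le\Lambda$. Then $u$ is a $C$-potential with $\mu=\mu_g$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the $L^2$ projection onto $\ker P$. Let $G(\cdot,y)\perp\ker P$ solve $PG(\cdot,y)=\delta_y-\Pi(\cdot,y)$. Then
$$u=\Pi u+\int_MG(\cdot,y)Pu(y)\ud V_0(y).$$
In normal coordinates at $y$, the operator $P$ differs from the Euclidean $(-\Delta)^{n/2}$ by terms of order $n$ with coefficients $O(|x-y|)$ and by bounded terms of lower order. If $\chi$ is a cut-off function equal to $1$ near $0$, it follows that
$$P\Big(c_n\chi(|x-y|)\log\frac1{|x-y|}\Big)=\delta_y+O(|x-y|^{1-n}).$$
The error is bounded in $L^q$ for $q=\frac{2n}{2n-1}$, and $W^{n,q}\subset C^{1/2}$. By the elliptic estimate, $G(\cdot,y)-c_n\log\frac{1}{|\cdot-y|}$ is bounded in $C^{1/2}$ uniformly in $y$. Since $|\mu_g|(M)\le C$, it remains to bound $[\Pi u]$.

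If $\ker P=\mr$, this is zero. In the other case, integrate the identity
$$R_ge^{2u}=R_0-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2$$
over $M$. H\"older's inequality gives $\int_M|\nabla u|^2\ud V_0\le C$. Since $\ker P$ is a finite-dimensional space of smooth functions containing the constants, Poincar\'e's inequality gives $[\Pi u]\le C$.
\end{proof}

The first part of this argument applies equally when $Pu$ is a measure. From now on, $u$ is a $\Lambda$-potential. Let $u_r(x)$ be obtained from \eqref{eq:pot} by replacing $|x-y|$ with $\max\{r,|x-y|\}$. Define
$$\ell(x,r):=re^{u_r(x)},\qquad T(x,r):=\int_0^r\ell(x,s)\frac{\ud s}{s},\qquad
E(x,r):=\int_N\frac{r\ud|\mu|(y)}{\max\{r,|x-y|\}}+[h]r^{1/2}.$$
The number $\ell(x,r)$ is the size of the metric at the point $x$ and the scale $r$, while $E$ measures the error. Note that $E\le C$ for $r\le\diam N$. Directly from the definition,
\begin{gather}
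\log\frac{\ell(x,R)}{\ell(x,r)}=\int_r^R\big(1-\mu(B(x,t))\big)\frac{\ud t}t,\label{eq:flux}\\
\ell(x',r')\le C_A\,\ell(x,r)\quad\text{if } |x-x'|\le Ar\text{ and } A^{-1}\le r'/r\le A.\label{eq:comp}
\end{gather}

Let $|z-x|\le r$ and $d=|x-y|$. The function $\big|\log\frac{\max\{r,d\}}{|z-y|}\big|$ is at most $2r/d$ if $d\ge2r$, and at most $\log\frac{6r}{|z-y|}$ if $d<2r$. Therefore
\begin{equation}\label{eq:point}
|u(z)-u_r(x)|\le2E(x,r)+w(z),\qquad w(z):=\int_{B(x,2r)}\log\frac{6r}{|z-y|}\ud|\mu|(y).
\end{equation}
The mass $m:=|\mu|(B(x,2r))$ is at most $2E(x,r)$. Averaging \eqref{eq:point}, we get
\begin{equation}\label{eq:avg}
\Big|\fint_{B(x,r)}u-u_r(x)\Big|\le C\qquad(r\le1).
\end{equation}

The lower bounds for the distance need no restriction on the mass.

\begin{lemma}\label{lem:lower}
\begin{enumerate}[(i)]
\item If $|x-y|\ge r>0$, then $d_u(x,y)\ge e^{-CE(x,r)}\ell(x,r)$.
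\item If $|x-a|\le s_1$ and $|y-a|\ge s_2\ge2s_1>0$, then $d_u(x,y)\ge c\int_{s_1}^{s_2}\ell(a,s)\frac{\ud s}s$. In particular, $d_u(a,y)\ge cT(a,|a-y|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ join $x$ to $y$, and let $z_t$ be its first point at distance $t$ from $x$. The distance from $x$ is $1$-Lipschitz, so the area formula gives $L_u(\gamma)\ge\int_0^re^{u(z_t)}\ud t$. For every $y'$ we have $|z_t-y'|\ge\big|t-|x-y'|\big|$, and hence $\fint_0^rw(z_t)\ud t\le Cm$. Now \eqref{eq:point} and Jensen's inequality give (i).

For (ii), let $s=2^js_1$ with $j\ge0$ and $2s\le s_2$. Consider the part of $\gamma$ between its first visits to $\partial B(a,s)$ and $\partial B(a,2s)$. By (i) and \eqref{eq:comp}, its length is at least $c\int_s^{4s}\ell(a,t)\frac{\ud t}t$. Sum over $j$. The last assertion follows by letting $s_1\to0$.
\end{proof}

We call $B(x,r)$ \emph{good} if $|\mu|(B(x,2r))\le\frac12$ and, in the case $N=M$, also $r\le1$. On good balls we use the Jensen argument of Brezis and Merle \cite{BM}, applied along segments as in \cite[Section 3]{Li}.

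\begin{lemma}\label{lem:upper}
Let $B=B(x,r)$ be good.
\begin{enumerate}[(i)]
\item Every minimizing segment from $x$ of length at most $r$ has $L_u\le e^{CE(x,r)}\ell(x,r)$. In particular, $B$ has $d_u$-diameter at most $C\ell(x,r)$.
\item $\Vol_u(B)\asymp\ell(x,r)^n$ and $\fint_Be^{\frac{3n}2u}\le Ce^{\frac{3n}{2}u_r(x)}$.
\item $\ell(x,s)\le(s/r)^{1/2}\ell(x,r)$ for $0<s\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $m>0$. For $q>0$, Jensen's inequality gives
$$e^{qw(z)}\le\frac1m\int_{B(x,2r)}\Big(\frac{6r}{|z-y|}\Big)^{qm}\ud|\mu|(y).$$
Since $m\le\frac12$, for $0\le d\le2r$ we have
$$\fint_0^r\Big(\frac{6r}{|t-d|}\Big)^m\ud t\le\Big(\fint_0^r\Big(\frac{6r}{|t-d|}\Big)^{1/2}\ud t\Big)^{2m}\le C^m.$$
Extend the segment to length $r$ and take $q=1$. Then \eqref{eq:point} yields (i).

For $q=\frac{3n}2$ the exponent $qm$ is at most $\frac{3n}4<n$, which gives the upper bounds in (ii). The lower bound follows from \eqref{eq:point} and Jensen's inequality. Finally, (iii) follows from \eqref{eq:flux}.
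\end{proof}

Combining the two lemmas, we obtain
\begin{equation}\label{eq:star}
\Big|\log\frac{d_u(x,y)}{\ell(x,r)}\Big|\le CE(x,r)\qquad\text{if } r=|x-y|\text{ and }B(x,r)\text{ is good}.
\end{equation}
Local estimates of this type appear in \cite{CL} for $n=2$ and in \cite{Ta} for $n=4$.

\begin{lemma}\label{lem:seg}
Let $\gamma:[0,r]\to N$ be a unit speed minimizing segment from $x$, and let $0<\eta\le\frac12$. If $B(\gamma(t),\eta t)$ is good for all $t\in(0,r]$, then $L_u(\gamma)\le C_\eta T(x,r)$.
\end{lemma}
\begin{proof}
Put $t_j=(1-\eta)^jr$. By Lemma \ref{lem:upper} and \eqref{eq:comp},
$$L_u(\gamma|_{[t_{j+1},t_j]})\le C\ell(\gamma(t_j),\eta t_j)\le C_\eta\int_{t_{j+1}}^{t_j}\ell(x,s)\frac{\ud s}s.$$
Sum over $j\geq0$.
\end{proof}

Every point $x$ has a punctured neighborhood of $|\mu|$-mass at most $\frac12$. So Lemmas \ref{lem:lower} and \ref{lem:seg} give $d_u(x,y)\asymp T(x,|x-y|)$ for $y$ close to $x$. It follows that $d_u$ is finite if and only if $T(x,1)<\infty$ for all $x$. In that case $d_u$ is a length metric inducing the topology of $N$.

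We denote by $\mathcal U_\Lambda$ the set of $\Lambda$-potentials on $M$ with finite $d_u$. By Lemma \ref{lem:green}, it suffices to prove our results for this class. For $u\in\mathcal U_\Lambda$, the space $(M,d_u)$ is compact and geodesic. If $D$ is its diameter, Lemma \ref{lem:lower} and \eqref{eq:comp} give
\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z,\ 2^js\le1}\ell(x,2^js)\le CT(x,1)\le CD\qquad(x\in M,\ s>0).
\end{equation}

\section{Volume growth and covering numbers}\label{sec:cover}

Throughout this section $u\in\mathcal U_\Lambda$. Fix a finite set $S_0\subset M$ that contains $o$ and some point $o'\ne o$, and is within distance $1$ of every point of $M$. The next lemma is a variant of the classical covering lemma of H.~Cartan.

\begin{lemma}\label{lem:S}
There is a set $S\supset S_0$ with at most $C$ points such that, with $\rho(x):=\operatorname{dist}(x,S)$, the ball $B(x,\rho(x)/6)$ is good for every $x\notin S$.
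\end{lemma}
\begin{proof}
Put $S_0$ and all atoms of $|\mu|$ of mass at least $\frac12$ into $S$. Let $\mu'$ be $|\mu|$ with these atoms removed. Call a ball heavy if its radius is at most $1$ and its $\mu'$-mass exceeds $\frac12$. By compactness, the radii of heavy balls have a positive lower bound.

Choose heavy balls successively. Each new one is required to be disjoint from the previous ones, and to have radius less than twice the infimum of the radii of such heavy balls. The process stops after at most $2\Lambda$ steps. Add the centers to $S$.

Any heavy ball $B(x,r)$ meets a chosen ball, and the first one that it meets has radius less than $2r$. Thus $\rho(x)<3r$. So $B(x,\rho(x)/3)$ is not heavy. It contains none of the removed atoms, so its $|\mu|$-mass is at most $\frac12$.
\end{proof}

For each integer $l\ge0$, put $r=2^{-l}/40$ and take a maximal $r$-separated subset of $\{2^{-l-1}<\rho\le2^{-l}\}$. We call the balls $W=B(x,r)$ centered at its points the \emph{Whitney balls of level $l$}. We put $\ell(W)=\ell(x,r)$, and let $a(W)$ be a point of $S$ nearest to $x$.

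The Whitney balls are good and cover $M\setminus S$, and there are at most $C$ of each level. For $z\in W$ we have $\rho(z)\ge19r$ and $2^{-l-2}\le|z-a(W)|\le2^{1-l}$. Set $\lambda(z):=\ell(z,\rho(z)/6)$. By \eqref{eq:comp} and Lemma \ref{lem:upper}, for $z\in W$,
\begin{equation}\label{eq:W}
\ell(W)\asymp\lambda(z)\asymp\ell(a(W),2^{-l}),\qquad \diam_{d_u}W\le C\ell(W),\qquad\Vol_u(W)\le C\ell(W)^n.
\end{equation}
Moreover, if $z\notin S$ and $0<t\le\lambda(z)$, there is a good ball $B=B(z,r)$ with $\ell(z,r)=t$. Writing $B_u$ for $d_u$-balls, Lemmas \ref{lem:lower} and \ref{lem:upper} give
\begin{equation}\label{eq:t}
B_u(z,ct)\subset B\subset B_u(z,Ct),\qquad\Vol_u(B)\asymp t^n.
\end{equation}

The main point is that the sizes of the Whitney balls are summable with exponent one.

\begin{lemma}\label{lem:total}
Let $\mathcal W$ be the family of Whitney balls meeting $B_u(p,R)$. Then
$$\sum_{W\in\mathcal W}\ell(W)\le CR+C\sup_{W\in\mathcal W}\ell(W).$$
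The sum of $\ell(W)$ over all Whitney balls is at most $CD$, where $D=\diam(M,d_u)$.
\end{lemma}
\begin{proof}
Fix $a\in S$ and consider the balls $W\in\mathcal W$ with $a(W)=a$. Let $l_1$ be their least level. The levels $l_1,\dots,l_1+3$ contribute at most $C\sup\ell(W)$.

Suppose that a level $l_2\ge l_1+4$ occurs. Then $B_u(p,R)$ contains points $x,y$ with $|x-a|\le2^{1-l_2}$ and $|y-a|\ge2^{-l_1-2}$. Lemma \ref{lem:lower} and \eqref{eq:comp} give
$$\sum_{l=l_1}^{l_2}\ell(a,2^{-l})\le Cd_u(x,y)\le CR.$$
The first assertion now follows from \eqref{eq:W}, since $l_2$ is arbitrary and $S$ has at most $C$ points. For the second, take $R=2D$ and note that $\ell(W)\le CD$ by \eqref{eq:sum}.
\end{proof}

{\bf Proof of Theorem \ref{thm:compact}:}
\begin{proof}
(i) Let $A$ be a large constant. Suppose first that some $z\in B_u(p,R)\setminus S$ has $\lambda(z)\ge AR$. Apply \eqref{eq:t} with $t=AR$. If $cA\ge2$, then $B_u(p,R)\subset B$, and its volume is at most $CR^n$. Otherwise $\ell(W)\le CR$ for all $W\in\mathcal W$, and Lemma \ref{lem:total} gives
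$$\Vol_u(B_u(p,R))\le C\sum_{W\in\mathcal W}\ell(W)^n\le C\Big(\sum_{W\in\mathcal W}\ell(W)\Big)^n\le CR^n.$$

(ii) Let $\{p_i\}$ be an $\epsilon$-separated set with at least two points. The balls $B_u(p_i,\epsilon/2)$ are disjoint. Let $\eta>0$ be a small constant. We divide the indices into two classes.

In the first class, some $z\in B_u(p_i,\epsilon/4)\setminus S$ has $\lambda(z)\ge\eta\epsilon$. Then \eqref{eq:t} with $t=\eta\epsilon$ gives a subset of $B_u(p_i,\epsilon/2)$ of volume at least $c\epsilon^n$. By (i), there are at most $C(D/\epsilon)^n$ such indices.

For any other index, take a $d_u$-geodesic of length $\epsilon/5$ starting at $p_i$. By \eqref{eq:W}, the Whitney balls meeting it have $d_u$-diameter at most $C\eta\epsilon<\epsilon/4$, so they lie in $B_u(p_i,\epsilon/2)$. They cover the geodesic except for finitely many points, so their diameters add up to at least $\epsilon/5$. Hence their sizes $\ell(W)$ add up to at least $c\epsilon$. Different indices use different Whitney balls. By Lemma \ref{lem:total}, there are at most $CD/\epsilon$ indices in this class.

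Taking a maximal $\epsilon$-separated set proves (ii). Precompactness follows from Gromov's criterion \cite[Chapter I.5]{BH}.

For the converse, let $\varphi\in\ker P$ be nonconstant. After scaling $\varphi$, we may assume $|\nabla\varphi(p)|=1$ at some point $p$. The metrics $g_k=k^2e^{2k(\varphi-\varphi(p))}g_0$ have the same Q-curvature measure as $g_0$, so they belong to $\mathcal M_\Lambda$. In suitable coordinates $z\mapsto\exp_p(z/k)$, they converge locally uniformly to $e^{2z_1}|dz|^2$.

In this limit metric every point of $\{z_1\le0\}$ is within distance $2$ of the origin: move far in the direction of decreasing $z_1$, move across, and return. The half-space $\{z_1\le0\}$ has infinite volume. Hence $\Vol_{g_k}(B_{g_k}(p,3))\to\infty$.
\end{proof}

\section{The structure of limit spaces}\label{sec:limit}

Let $u_k\in\mathcal U_\Lambda$, and suppose that the distances $d_k=d_{u_k}$ have diameter at most $D$. The index $k$ marks the objects of the previous sections attached to $u_k$. Allowing repetitions, write $S_k=\{a_k^1,\dots,a_k^J\}$, with $J\le C$ fixed, $a^1_k=o$ and $a_k^2=o'$.

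To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter on $\mathbb N$. In this section, limits in $k$ and the words ``almost all $k$'' refer to it. Let $(X,d)$ be the ultralimit of $(M,d_k)$. Its points are represented by sequences $x=(x_k)$ in $M$, and $d(x,y)=\lim d_k(x_k,y_k)$. It is a geodesic space, and it is isometric to the Gromov--Hausdorff limit whenever a compact one exists \cite[Chapter I.5]{BH}.

\begin{definition}
A \emph{frame} is a sequence $(b_k,s_k)$ with $b_k\in M$ and $0<s_k\le1$. It is \emph{thick} if $\lim\ell_k(b_k,s_k)>0$, and \emph{thin} otherwise.
\begin{itemize}
\item If $\lim s_k>0$, we call it the \emph{base frame}. We replace $s_k$ by $1$, and put $N=\hat N=M$ and $\Phi_k=\mathrm{id}$.
\item If $\lim s_k=0$, we put $N=\mr^n$, $\hat N=\mr^n\cup\{\infty\}$ and $\Phi_k(z)=\exp_{b_k}(s_kz)$ for $|z|<10/s_k$, using an orthonormal basis at $b_k$.
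\end{itemize}
The \emph{position} of a sequence $x$ is $\pi(x)=\lim\Phi_k^{-1}(x_k)\in\hat N$, where points outside the chart count as $\infty$. We put
$$F=\{\pi(a^1),\dots,\pi(a^J)\},\qquad\Omega=\hat N\setminus F.$$
\end{definition}

If $N=\mr^n$, then $o$ and $o'$ cannot both have finite positions, so $\infty\in F$. The set $\Omega$ is connected because $n\ge2$. For $p\in F$ and small $t$, let $\Sigma_p(t)\subset\Omega$ be the sphere of radius $t$ about $p$, or the sphere $\{|z|=1/t\}$ if $p=\infty$.

\begin{lemma}\label{lem:frame}
For every frame, the following hold.
\begin{enumerate}[(i)]
\item All sequences with a given position $z\in\Omega$ represent the same point $\iota(z)\in X$. The map $\iota$ extends continuously to $\hat N$. It is constant if the frame is thin, and injective if the frame is thick.
\item If $x,y$ are sequences with positions $p\ne q$, then
\begin{equation}\label{eq:cut}
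d(x,y)=d(x,\iota(p))+d(\iota(p),\iota(q))+d(\iota(q),y).
\end{equation}
\item For $p\in F$, let $X_p$ be the set of points other than $\iota(p)$ that have a representative with position $p$. Then all their representatives have position $p$, the set $X_p$ is open, and $X_p\cup\{\iota(p)\}$ is closed. Moreover, $X$ is the disjoint union of $\iota(\hat N)$ and the sets $X_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $K\subset\Omega$ be compact. By Lemma \ref{lem:S}, there is $r_K>0$ such that, for almost all $k$, the balls $B(\Phi_kz,2r_Ks_k)$ with $z\in K$ are good for $u_k$. Lemma \ref{lem:upper} and \eqref{eq:comp} give
\begin{equation}\label{eq:holder}
d_k(\Phi_kz,\Phi_kz')\le C_K\,\ell_k(b_k,s_k)|z-z'|^{1/2}\qquad(z\in K,\ |z-z'|\le r_K).
\end{equation}
Hence $\iota$ is well defined and continuous on $\Omega$. In the thin case it is locally constant, and therefore constant.

Let $p\in F$. Put $\ell_j=\lim\ell_k(\Phi_kp,2^{-j}s_k)$ if $p\ne\infty$, and $\ell_j=\lim\ell_k(b_k,2^js_k)$ if $p=\infty$. By \eqref{eq:sum}, $\sum_j\ell_j<\infty$. For large $j$, consider the closed shell between $\Sigma_p(2^{-j})$ and $\Sigma_p(2^{-j-1})$. Its image under $\Phi_k$ is connected. By Lemma \ref{lem:S}, this image is covered by at most $C$ good balls whose radii are comparable to its diameter. So the image of the shell under $\iota$ has diameter at most $C\ell_j$. Thus $\iota$ extends continuously to $p$.

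Suppose that the frame is thick, and let $p\ne q$ in $\hat N$ with $p\neq\infty$. Fix a small $t>0$. For $z,z'\in\Omega$ close to $p,q$ respectively, Lemma \ref{lem:lower}(ii) and \eqref{eq:comp} give
$$d(\iota(z),\iota(z'))\ge c\lim\ell_k(\Phi_kp,ts_k)>0.$$
Letting $z\to p$ and $z'\to q$ proves injectivity.

(ii) Suppose that $p\in F$ and $t$ is small. For almost all $k$, the sphere $\Phi_k(\Sigma_p(t))$ separates $x_k$ from $y_k$, so it meets a $d_k$-geodesic between them. Hence
$$d(x,y)=d(x,\iota(z_t))+d(\iota(z_t),y)$$
for some $z_t\in\Sigma_p(t)$. If $p\in\Omega$, the same is true with $z_t=p$. Apply this argument again to $\Phi_kz_t$ and $y_k$, with $q$ in place of $p$. Letting the radii of the spheres tend to zero gives \eqref{eq:cut}.

(iii) If $x$ has position $p$ and $y$ does not, then \eqref{eq:cut} gives
$$d(x,y)\ge d(x,\iota(p)),\qquad d(x,y)\ge d(y,\iota(p)).$$
The first inequality shows that $X_p$ is open and that its points have no other position. The second shows that $X_p\cup\{\iota(p)\}$ is closed. The open set $X_p$ misses $\iota(\Omega)$, and hence misses its closure $\iota(\hat N)$. Every point of $X$ has a representative with some position, which gives the decomposition.
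\end{proof}

By (iii), a connected set that meets both $X_p$ and its complement contains $\iota(p)$. In particular, an embedded arc with endpoints in $\iota(\hat N)$ stays in $\iota(\hat N)$.

For a thick frame we call $Y=\iota(\hat N)$ its \emph{piece}. It is homeomorphic to $\hat N$. We now identify its metric.

\begin{lemma}\label{lem:piece}
For every thick frame there is a $\Lambda$-potential $v$ on $N$ with the following properties.
\begin{enumerate}[(i)]
\item $u_k\circ\Phi_k+\log s_k\to v$ in $L^1_{loc}(N)$, and $\lim\Vol_{u_k}(\Phi_kK)=\int_Ke^{nv}$ for every compact $K\subset\Omega$.
\item $d(\iota(z),\iota(z'))=d_v(z,z')$ for all $z,z'\in N$.
\item $\mathcal H^n(Y)=\int_Ne^{nv}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ and $\sigma$ be the vague limits on $N$ of the pull-backs of $\mu_k$ and $|\mu_k|$ by $\Phi_k$. Then $|\nu|\le\sigma$ and $\sigma(N)\le\Lambda$.

In the base frame, the functions $h_k$ are bounded, by thickness and \eqref{eq:sum}, and they are equicontinuous. We define $v$ by \eqref{eq:pot} using $\nu$ and their uniform limit. If $N=\mr^n$, we define $v$ by \eqref{eq:pot} using $\nu$ and the constant $h=\log\lim\ell_k(b_k,s_k)$. In the latter case, for fixed $z$ and $r$,
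$$\log\frac{\ell_k(\Phi_kz,s_kr)}{r\,\ell_k(b_k,s_k)}=\int_M\log\frac{\max\{s_k,|b_k-y|\}}{\max\{s_kr,|\Phi_kz-y|\}}\ud\mu_k(y)+o(1).$$
The integrand converges locally uniformly in the rescaled variable. It is $O(s_k/|b_k-y|)$ when $|b_k-y|/s_k$ is large. So we may pass to the limit, and the same reasoning applies to $E_k$. In both types of frame we obtain
\begin{gather}
\lim\ell_k(\Phi_kz,s_kr)=\ell_v(z,r),\label{eq:liml}\\
\lim E_k(\Phi_kz,s_kr)\le E^*(z,r):=\int_N\frac{r\ud\sigma(y)}{\max\{r,|z-y|\}}+\Lambda r^{1/2}.\label{eq:limE}
\end{gather}
By equicontinuity, these hold locally uniformly in $z\in N$ and $r>0$. Also $E_v\le E^*$.

(i) Every $\Lambda$-potential satisfies $\int|u-u_r|\le Cr^n$ for $r\le1$, since $u-u_r=\int\log^+\frac r{|x-y|}\ud\mu(y)$. Apply this to $u_k$ at scale $s_kr$ and to $v$ at scale $r$. Together with \eqref{eq:liml}, it gives the convergence in $L^1_{loc}$. By Lemma \ref{lem:upper}(ii), the functions $s_k^ne^{nu_k\circ\Phi_k}$ are bounded in $L^{3/2}(K)$. So the volumes converge as well.

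(ii) By \eqref{eq:sum} and \eqref{eq:liml}, $T_v(z,1)<\infty$ for all $z\in N$. Thus $d_v$ is a length metric inducing the topology of $N$. If $N=\mr^n$, we also have $\sum_{j\geq0}\ell_v(0,2^j)<\infty$, and $B(z,|z|/8)$ is good for $v$ when $|z|$ is large. The shell argument of Lemma \ref{lem:frame} then extends $d_v$ to a continuous pseudometric on $\hat N$.

Small balls centered in a compact set $K\subset\Omega$ are good for $v$, since $|\nu|\le\sigma$. Apply \eqref{eq:star} to $u_k$ and to $v$, and use \eqref{eq:liml} and \eqref{eq:limE}. For $z\in K$ and $|z-z'|$ small, depending on $K$, we get
$$\Big|\log\frac{d(\iota(z),\iota(z'))}{d_v(z,z')}\Big|\le CE^*(z,|z-z'|).$$
Let $\delta>0$, and let $F_\delta$ be the finite set consisting of $F$ and the atoms of $\sigma$ of mass at least $\delta$. The continuous functions $E^*(\cdot,r)$ decrease to $\sigma(\{\cdot\})$ as $r\to0$. Hence every point outside $F_\delta$ has a neighborhood on which $d_v$ and $\iota^*d$ agree up to a factor $e^{C\delta}$.

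It follows that the distance between the endpoints of a path, in either of these two pseudometrics, is at most $e^{C\delta}$ times its length in the other. Indeed, after deleting loops we may assume that the path visits each point of $F_\delta$ at most once. On compact subintervals avoiding $F_\delta$ we subdivide, and then we use continuity.

Apply this to almost minimizing curves for $d_v$, to get $\iota^*d\le e^{C\delta}d_v$. Apply it to geodesics of $X$, which stay in $Y$, to get $d_v\le e^{C\delta}\iota^*d$. Let $\delta\to0$.

(iii) If $z\in\Omega\setminus Z_v$, then $v_r(z)\to v(z)$ and $E_v(z,r)\to0$ as $r\to0$. By \eqref{eq:star},
$$\lim_{z'\to z}\frac{d_v(z,z')}{|z-z'|}=e^{v(z)}.$$
Given $\tau>1$, we can therefore divide $\Omega\setminus Z_v$ into countably many Borel sets $A$ on which $e^v$ and all the quotients $d_v(z,z')/|z-z'|$ are within a factor $\tau$ of one constant. Then $\mathcal H^n(\iota(A))$ is within a factor $\tau^{2n}$ of $\int_Ae^{nv}$. The set $\iota(Z_v\cap\Omega)$ is $\mathcal H^n$-null, because $Z_v$ has dimension zero and $\iota$ is locally H\"older by \eqref{eq:holder}. The set $F$ is finite. Let $\tau\to1$.
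\end{proof}

Two frames are \emph{equivalent} if both are the base frame, or if neither is and
$$0<\lim s_k'/s_k<\infty,\qquad\lim|b_k-b_k'|/s_k<\infty.$$
In the second case their positions differ by a similarity of $\mr^n$. So equivalent thick frames have the same piece.

\begin{lemma}\label{lem:two}
For two inequivalent thick frames, there are $p\in F$ and $p'\in F'$ such that every sequence $x$ satisfies $\pi(x)=p$ or $\pi'(x)=p'$.
\end{lemma}
\begin{proof}
We may assume $\lim s_k/s_k'\le1$. Then the first frame is not the base frame. Put $p=\infty$ and $p'=\pi'((b_k))$. Either $\lim s_k/s_k'=0$, or the two scales are comparable and $p'=\infty$.

If $\pi(x)\ne\infty$, then $\lim|x_k-b_k|/s_k<\infty$, and in both cases $\pi'(x)=p'$. If $p'$ were in $\Omega'$, all these sequences would represent the same point of $X$. This contradicts the injectivity of $\iota$.
\end{proof}

{\bf Proof of Theorem \ref{thm:limit}:}
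\begin{proof}
Choose one frame from each equivalence class of thick frames. Denote the corresponding objects by $Y_j,\Omega_j,\Phi^j_k$ and $v_j$.

{\bf Step 1: volume.} Take finitely many indices $j$ and compact sets $K_j\subset\Omega_j$. By Lemma \ref{lem:two}, the sets $\Phi_k^jK_j$ are disjoint for almost all $k$. Lemma \ref{lem:piece} and Theorem \ref{thm:compact} give
$$\sum_j\int e^{nv_j}\le\lim\Vol_{u_k}(M)\le CD^n.$$
Every term is positive, so there are at most countably many pieces.

Conversely, let $\eta>0$. By \eqref{eq:W} and Lemma \ref{lem:total}, the Whitney balls of $u_k$ with $\ell_k(W)<\eta$ have total volume at most $CD\eta^{n-1}$. There are at most $CD/\eta$ other Whitney balls, and we enumerate them. For each number in this enumeration, the centers and radii form a thick frame. Since $\rho_k$ is at least $19$ times the radius on a Whitney ball, these balls lie in $\Phi_k^jK$ for some $j$, some compact $K\subset\Omega_j$ and almost all $k$. Hence
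$$\lim\Vol_{u_k}(M)\le\sum_j\int e^{nv_j}+CD\eta^{n-1}.$$
Letting $\eta\to0$ gives
\begin{equation}\label{eq:vol}
\lim\Vol_{u_k}(M)=\sum_j\int e^{nv_j}.
\end{equation}

{\bf Step 2: the pieces.} Assertion (i) follows from Lemmas \ref{lem:frame} and \ref{lem:piece}. In the base frame, $L^1$ convergence and \eqref{eq:Q} give $c_n(Pv+Q_0)=\nu$.

For two inequivalent thick frames, Lemma \ref{lem:two} gives $\iota'(\Omega')\subset X_p\cup\{\iota(p)\}$. This set is closed, so it contains $Y'$. Thus $Y\cap Y'\subset\{\iota(p)\}$.

A piece meets the closure of its complement only in $\iota(F)$, and $F$ has at most $J$ points. If $F$ has at least three points, then three of the sequences $a^i$ have distinct positions. By Lemma \ref{lem:two}, a given triple of sequences has distinct positions in at most one class of thick frames. So there are at most $J^3$ such pieces.

{\bf Step 3: simple closed curves.} Let $\alpha\subset X$ be a simple closed curve. Take representatives $x,y,z$ of three distinct points on it. We may assume that $s_k=|x_k-y_k|$ is the smallest of their mutual distances for almost all $k$. In the frame $(x_k,\min\{s_k,1\})$, the three positions are distinct.

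Suppose that $\alpha$ meets some $X_p$. The set $\alpha\setminus\{\iota(p)\}$ is connected, so it lies in $X_p$. Then at least two of $x,y,z$ have position $p$, a contradiction. Therefore $\alpha\subset\iota(\hat N)$. In particular, $\iota$ is not constant and the frame is thick. This completes the proof of (ii).

{\bf Step 4: the segments.} For $2\le i\le J$, let $\gamma_i\subset X$ be the limit of $d_k$-geodesics $\gamma_{i,k}$ from $a_k^1$ to $a_k^i$. Let $x$ be any sequence. If $x_k\in S_k$ for almost all $k$, then $x$ represents an endpoint of some $\gamma_i$.

Otherwise, consider the frame $(x_k,\rho_k(x_k))$. The position of $x$ belongs to $\Omega$. If the frame is thick, then $x$ lies in its piece. Suppose that it is thin, so that $\iota\equiv x$. The set $F$ has at least two points: $o$ and $o'$ in the base frame, and $\infty$ and a point of norm one otherwise. So $\pi(a^i)\ne p:=\pi(a^1)$ for some $i$. For small $t$ and almost all $k$, the geodesic $\gamma_{i,k}$ crosses $\Phi_k(\Sigma_p(t))$. Hence $x\in\gamma_i$. This completes the proof of (iii).

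Finally, segments are $\mathcal H^n$-null, and the pieces overlap in a countable set. Lemma \ref{lem:piece}(iii) and \eqref{eq:vol} now give $\lim\Vol_{u_k}(M)=\mathcal H^n(X)$. The right side does not depend on the ultrafilter, so the volumes converge in the usual sense. This proves (iv).
\end{proof}

{\bf Proof of Corollary \ref{cor:tree}:}
\begin{proof}
If the volumes tend to zero, there are no pieces. Then $X$ is a geodesic space without simple closed curves, so it is a metric tree. It is a union of finitely many segments. Conversely, a finite tree has $\mathcal H^n(X)=0$.
\end{proof}

\section{Necessary and sufficient conditions for convergence of distances}\label{sec:dist}

We first show that the lower bound in Lemma \ref{lem:lower} has the right order at all pairs of nearby points.

\begin{lemma}\label{lem:formula}
If $u\in\mathcal U_\Lambda$ and $0<r=|x-y|\le1$, then $d_u(x,y)\asymp T(x,r)+T(y,r)$.
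\end{lemma}
\begin{proof}
Only the upper bound remains to be proved. Let $\eta>0$ be small and let $a\in S$. Suppose that the segment $[x,q]$, with $q\in B(x,2r)$, contains a point $z$ such that $|z-a|<\eta|z-x|$. Then $a\ne x$, and in normal coordinates at $x$ the angle between $q$ and $a$ is at most $C\eta$. Such points $q$ fill a set of $g_0$-volume at most $C\eta^{n-1}r^n$. The same holds with $y$ in place of $x$.

Since $n\ge2$ and $S$ has at most $C$ points, we can fix $\eta\ge c$ and find $q\in B(x,r)$ outside all these sets. Then
$$\rho(z)\ge\eta|z-x|\ \text{ on }[x,q],\qquad\rho(z)\ge\eta|z-y|\ \text{ on }[y,q].$$
Lemmas \ref{lem:S} and \ref{lem:seg} give $d_u(x,y)\le CT(x,r)+CT(y,2r)$. By \eqref{eq:comp}, $T(y,2r)\le CT(y,r)$.
\end{proof}

{\bf Proof of Theorem \ref{thm:dist}:}
\begin{proof}
By \eqref{eq:flux}, $T(x,r)=\ell(x,1)I_g(x,r)$. By \eqref{eq:comp} and the estimate $\int_M|u-u_1|\le C$, we have $\ell(x,1)\asymp e^{\bar u}$. So (i) follows from Lemma \ref{lem:formula}.

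By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:formula}, the distances $d_k$ are relatively compact if and only if
\begin{equation}\label{eq:T}
\lim_{r\to0}\ \sup_{k,x}T_k(x,r)=0.
\end{equation}
Since $\ell_k(x,1)\le C$ by \eqref{eq:sum}, condition \eqref{eq:crit} implies \eqref{eq:T}.

Conversely, assume \eqref{eq:T}. Join any two points by a chain of at most $C$ steps of length at most one. Lemma \ref{lem:formula} and \eqref{eq:comp} give
$$1\le C\sup_xT_k(x,1)\le C\sup_xT_k(x,r)+C_r\,\ell_k(o,1).$$
Fixing a small $r$, we see that $\ell_k(o,1)$ has a positive lower bound. Hence \eqref{eq:T} implies \eqref{eq:crit}.

The same lower bound shows that the base frame is thick, for every subsequence and every ultrafilter. By Lemma \ref{lem:piece}, along the ultrafilter $u_k\to v$ in $L^1(M)$ and $d_k\to d_v$ pointwise on the dense set $\Omega\times\Omega$. By equicontinuity, $d_k\to d_v$ uniformly. Both convergences take place in metric spaces, so they hold along a common subsequence.
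\end{proof}

{\bf Proof of Corollary \ref{cor:resh}:}
\begin{proof}
The weak convergence implies that all $g_k$ belong to one class $\mathcal M_\Lambda$. By compactness of $M$, there are $\theta<1$ and $r_1>0$ such that $\mu_{g_k}^+(B(x,r_1))\le\theta$ for all $x$ and all large $k$. For these $k$,
$$I_{g_k}(x,r)\le C_{r_1,\theta}\,r^{1-\theta}\qquad(r\le r_1).$$
For each of the finitely many remaining $k$, Theorem \ref{thm:dist}(i) gives $\sup_xI_{g_k}(x,r)\to0$ as $r\to0$. Thus \eqref{eq:crit} holds.

Every limit $v$ in Theorem \ref{thm:dist} solves $c_n(Pv+Q_0)=\nu$, and $d_v$ has diameter one. Since $\ker P=\mr$, these conditions determine $v$. So the whole sequence converges.
\end{proof}

\section{Examples}\label{sec:ex}

{\bf A nontrivial kernel.} Product metrics for which the Paneitz operator has a nontrivial kernel go back to Eastwood and Singer \cite{ES}. Let $(H,g_H)$ be a closed hyperbolic three-manifold. Consider $M=(\mr/\pi\mathbb Z)\times H$ with $g_0=dt^2+g_H$; the normalization of the injectivity radius plays no role here. In dimension four,
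$$P=\Delta^2-\operatorname{div}\big((\tfrac23Rg_0-2\mathrm{Ric})d\big),\qquad6Q_0=-\Delta R+R^2-3|\mathrm{Ric}|^2.$$
Hence $Q_0=0$ and $Pf=f''''+4f''$ for $f=f(t)$. So $\cos2t\in\ker P$, and the metrics
$$g_k=ke^{-4k\sin^2t}g_0$$
have $Q_{g_k}\equiv0$.

Their diameters are bounded. Indeed, the circles in the $t$-direction have bounded length, and the slice $t=\pi/2$ shrinks to a point. On the other hand, $g_k\ge e^{-4}kg_0$ where $|t|\le k^{-1/2}$. So a $k^{-1/2}$-separated subset of $\{0\}\times H$ is $e^{-2}$-separated for $g_k$. The cardinalities of such sets tend to infinity, and no subsequence converges in the Gromov--Hausdorff sense.

\medskip
{\bf Varying conformal classes.} Let $n\ge4$, and let $H$ be any closed Riemannian manifold of dimension $n-1$. The product of $H$ with a circle of length $\epsilon$ has $\int|Q|\ud V=O(\epsilon)$, and it converges to $H$ as $\epsilon\to0$. The closed $(n-1)$-manifolds of diameter one are not precompact. So no bound on the total Q-curvature and the diameter gives precompactness when the conformal class is free.

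\medskip
{\bf Segments and infinitely many spheres.} Let $M=\ms^n$, and write $t=\log|z|$ in stereographic coordinates. Let $\tilde f$ be a continuous piecewise linear function with slopes in $[-1,1]$, with slope $1$ near $-\infty$ and slope $-1$ near $+\infty$. Let $f$ be its convolution with a fixed even mollifier. The metric
$$g=e^{2f(t)}(dt^2+g_{\ms^{n-1}})$$
is flat near both poles, so it is smooth on $\ms^n$. Its diameter is at most $2\int_\mr e^f\ud t$. In these coordinates,
$$Q_g\ud V_g=\Big(\prod_{i=0}^{n/2-1}(4i^2-\partial_t^2)f\Big)\ud t\ud V_{\ms^{n-1}}.$$
The factor with $i=0$ is $-\partial_t^2$. Thus $\int|Q_g|\ud V_g$ is bounded by a constant times the total variation of $\tilde f'$.

First take $\tilde f_k=-\log k$ on $[0,k]$, with slopes $\pm1$ outside. The total variation of $\tilde f_k'$ is $2$, and the spheres collapse to a segment of length one.

Next let the graph of $\tilde f_k$ consist of $k$ consecutive tents over $\{t\le-k\}$, continued by the two outer half-lines. The $j$-th tent has slopes $\pm2^{-j}$. It rises from height $-3k$ to height $-j\log4$ at a point $t_{j,k}$, and returns to height $-3k$. The total variation of $\tilde f_k'$ is at most $6$, and
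$$\int_\mr e^{f_k}\ud t\le C\Big(1+\sum_j2^j4^{-j}\Big)\le C.$$
By Theorem \ref{thm:compact}, a subsequence converges to some $X$.

For fixed $j$, consider the frame centered at the pole $z=0$ with scale $e^{t_{j,k}}$. By \eqref{eq:avg}, its size $\ell_k$ is comparable to $4^{-j}$, so it is thick. These frames are pairwise inequivalent, because $|t_{i,k}-t_{j,k}|\to\infty$ for $i\ne j$. Hence $X$ contains infinitely many spheres, although the total absolute Q-curvature stays bounded.

\end{document}
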